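# Fixed points of the multivariate smoothing transform for irreducible matrix weights, without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of $X\overset{d}{=}\sum_{i\le N}T_iX_i+Q$ with random matrix weights in two settings: nonnegative solutions for irreducible allowable weights, and all $\mathbb R^d$-valued solutions for irreducible invertible weights. Apart from $EN<\infty$, no moment condition is imposed on the $T_i$ or on $Q$. The critical case, the arithmetic case and the failure of the $L\log L$ condition are covered by one argument. We also obtain a necessary and sufficient condition for the existence of nontrivial solutions of the homogeneous equation.

## 1. Introduction and results

Let $(Q,T_1,\dots,T_N)$ consist of a random vector and a random number $N$ of random $d\times d$ matrices, with arbitrary dependence. A *solution* is the law of a vector $X$ satisfying

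$$X\overset{d}{=}\sum_{i=1}^NT_iX_i+Q,\tag{1}$$

where the $X_i$ are i.i.d. copies of $X$, independent of $(Q,T_1,\dots,T_N)$.

Attach i.i.d. copies $(Q(v),T_1(v),\dots,T_{N(v)}(v))$, called *marks*, to the vertices of the corresponding Galton–Watson tree. Put

$$L(\varnothing)=\mathrm{Id},\qquad L(vi)=L(v)T_i(v),\qquad A_v=L(v)^\top .$$

If $Z$ is a function of the marked tree, $[Z]_v$ is the same function of the subtree rooted at $v$. With the Euclidean operator norm, define

$$m_n(s)=E\sum_{|v|=n}\|A_v\|^s,\qquad m(s)=\inf_{n\ge1} m_n(s)^{1/n}\in[0,\infty].$$

### 1.1 Previous results

For $d=1$ see [DL, BK, ABM, AM]. For matrix weights, the best classifications I know are the following. In each, $\alpha$ is the first root of $m(s)=1$.

* **Mentemeier [M]** determines the nonnegative solutions for nonnegative weights. He assumes $N\ge1$, $1<EN<\infty$, and that the weights generate a non-arithmetic semigroup of allowable matrices containing a positive matrix. He further assumes that $m$ is finite beyond $\alpha$, that $m'(\alpha)<0$, that $E\sum\|T_i\|<\infty$, and logarithmic moment conditions. For $Q\ne0$ he needs $\alpha<1$ and $E|Q|^{\alpha+\varepsilon}<\infty$. In the critical case $m'(\alpha)=0$ he proves existence only.
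* **Kolesko and Mentemeier [KM]** prove uniqueness in the critical non-arithmetic case with $Q=0$. They require a deterministic lower bound $|T_i^\top x|\ge c|x|$ on the orthant, and $E[N^{p_0}+(\sum\|T_i\|)^{p_1}]<\infty$ with $p_0,p_1\ge1$ and $p_0+p_1>2$.
* All $\mathbb R^d$-valued solutions are known for scalar weights (**Iksanov and Meiners [IM]**) and for similarity matrices (**Meiners and Mentemeier [MM]**). The latter paper assumes $m'(\alpha)<0$ and an $L\log L$ condition. When $\alpha=1$ it adds spread-out and further moment assumptions.

Solutions with finite mean and Gaussian mixtures are treated in [BDGM] and [BM]. Grama, Mentemeier and Xiao [GMX] prove martingale convergence and Seneta–Heyde theorems for positive matrices with uniformly comparable entries.

### 1.2 Setting

We treat two cases together.

* **(P)** $K=[0,\infty)^d$, $p=1$ and $e(x,y)=e^{-\langle x,y\rangle}$. The $T_i$, $Q$ and $X$ have nonnegative entries.
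* **(R)** $K=\mathbb R^d$, $p=2$ and $e(x,y)=e^{\mathrm i\langle x,y\rangle}$.

The *transform* of $X$ is $\phi(x)=Ee(x,X)$, $x\in K$. An *exponent* is a continuous function $\psi$ on $K$ with $\psi(0)=0$ such that $e^{-\psi}$ is the transform of an infinitely divisible law on $K$.

Let $\nu=E\sum_{i\le N}\delta_{A_i}$. Let $\Gamma$ be the semigroup generated by $\mathrm{Id}$ and $\operatorname{supp}\nu$, and let $\overline\Gamma$ be the closure of $(0,\infty)\Gamma$ in the space of all matrices. We assume throughout:

* **(H1)** $N\ge1$ a.s. and $1<EN<\infty$.
* **(H2)** Almost surely, every $T_i$ is allowable (no zero row or column) in case (P), and invertible in case (R).
* **(H3)** For all nonzero $B\in\overline\Gamma$ and $x\in K$, there are $a,a'\in\Gamma$ with $Bax\ne0$ and $x^\top a'B\neq0$.

Condition (H3) holds in each of the following situations.

1. In case (P), $E\sum T_i$ is an irreducible matrix, infinite entries being allowed. Then every entry is positive for some element of $\Gamma$. This includes the setting of [M] and [KM].
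2. In case (R), no deterministic subspace other than $\{0\}$ and $\mathbb R^d$ is a.s. invariant under all $T_i$. Then $\Gamma x$ and $\Gamma^\top x$ span $\mathbb R^d$.
3. The $T_i$ are similarities. Then every nonzero $B\in\overline\Gamma$ is invertible.

For $r>0$, let $I_r$ be the set of vertices $v$ such that $\|A_v\|\le r$ and $\|A_u\|>r$ for all strict ancestors $u$ of $v$. Put

$$S_rg(x)=\sum_{v\in I_r}g(A_vx),\qquad \mathcal Pg(x)=E\sum_{i\le N}g(A_ix).$$

Call $g$ *harmonic* if $\mathcal Pg=g$. An *endogenous solution* is a $K$-valued function $W^*$ of the marked tree with $W^*=Q+\sum_iT_i[W^*]_i$ a.s.

### 1.3 Results

**Theorem 1.** Assume (H1)–(H3).

**(a)** If $m(s)>1$ for all $s\in(0,p]$, then every solution of (1) is zero in case (P) and a.s. constant in case (R). Otherwise $\alpha=\min\{s\ge0:m(s)\le1\}$ exists, lies in $(0,p]$, and satisfies $m(\alpha)=1$.

Assume the second alternative, and define

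$$\mathcal E=\{\psi:\ \psi\text{ is a harmonic exponent and }|\psi(x)|\le C|x|^\alpha\text{ for some }C\}.$$

If $\alpha\le1$, put $V=\{0\}$. If $\alpha>1$, let $V$ be the space of those $b\in\mathbb R^d$ for which $\sum_{|v|=n}L(v)b$ is a uniformly integrable martingale. For $b\in V$, denote the limit of this martingale by $Z_b$.

**(b)** The cone $\mathcal E$ contains a stable exponent $H(x)=\int|\langle x,y\rangle|^\alpha\sigma(dy)$ with $H(x)\asymp|x|^\alpha$. There is a positive function $\ell$, slowly varying at $0$, such that for every $\psi\in\mathcal E$ the limit

$$W_\psi(x)=\lim_{r\to0}\ell(r)S_r\psi(x)$$

exists in probability and has a version that is a.s. an exponent. Moreover $W_H(x)>0$ a.s. for each $x\ne0$, and

$$1-Ee^{-W_\psi(x)}=\ell(|x|)\big(\psi(x)+o(|x|^\alpha)\big)\qquad(x\to0).$$

**(c)** For $Q=0$, the formula

$$\phi(x)=E\big[e(x,Z_b)\,e^{-W_\psi(x)}\big]$$

defines a bijection from $\mathcal E\times V$ onto the set of solutions.

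**(d)** Let $Q$ be arbitrary. If an endogenous solution $W^*$ exists, the formula

$$\phi(x)=E\big[e(x,W^*+Z_b)\,e^{-W_\psi(x)}\big]$$

defines a bijection from $\mathcal E\times V$ onto the set of solutions. Furthermore:

* In case (P), a solution exists if and only if $\sum_vL(v)Q(v)$ is a.s. finite. This sum is then an endogenous solution.
* In case (R) with $\alpha\ne1$, a solution exists if and only if an endogenous solution exists.

In particular, the homogeneous equation has a nonzero solution in case (P), or a nonconstant solution in case (R), **if and only if** $m(s)\le1$ for some $s\in(0,p]$.

Theorem 1 reduces the nonlinear problem to a linear one. The next theorem solves the linear problem in the generic case. Call a matrix $a$ *proximal* if it has an algebraically simple eigenvalue $\lambda_a\neq0$ whose modulus exceeds that of all other eigenvalues.

**Theorem 2.** In the setting of Theorem 1(b), suppose that the numbers $|\lambda_a|$, for proximal $a\in\Gamma$, generate a dense subgroup of $(0,\infty)$.

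1. In case (P), $\mathcal E=\{cH:c\ge0\}$.
2. In case (R) the same holds, unless some closed convex cone $\mathcal C\ne\{0\}$ with $\mathcal C\cap-\mathcal C=\{0\}$ is a.s. invariant under all $T_i$.
3. If such a cone exists, $\sigma$ can be chosen on $\mathcal C$, and $\mathcal E$ consists of the functions
$$\int|\langle x,y\rangle|^\alpha\big(c-\mathrm ic'\operatorname{sgn}\langle x,y\rangle\big)\sigma(dy),\qquad c\ge0.$$
Here $|c'|\le c|\tan(\pi\alpha/2)|$ if $\alpha\ne1$, and $c'\in\mathbb R$ is arbitrary if $\alpha=1$.

The density hypothesis follows from the non-arithmeticity assumption of [M]. For $d\ge2$ it also holds for every strongly irreducible semigroup of invertible matrices that contains a proximal element; see [GL, Section 1].

### 1.4 What is new

**Nonnegative solutions.** Keep only the assumptions of [M] on $N$ and on the semigroup. Whenever a nonzero solution exists, the solutions are exactly

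$$\phi(x)=E\exp\Big(-cW_H(x)-\Big\langle x,\sum_vL(v)Q(v)\Big\rangle\Big),\qquad c\ge0 .$$

Thus all moment, derivative and lower-bound conditions of [M] and [KM] on the weights and on $Q$ are removed. The critical inhomogeneous equation and the inhomogeneous equation with $\alpha=1$ are included. Theorem 1 also dispenses with non-arithmeticity and with the existence of a positive matrix.

If the martingales $\sum_{|v|=n}H(A_vx)$ converge in $L^1$ to $W(x)$, as in [M], then $S_rH(x)\to W(x)$. Hence $W_H$ is a multiple of $W$, and we recover the main theorem of [M].

**Signed solutions.** The classification of all solutions for general matrices is stated in [M] as the long-term goal. Theorem 1 gives it for arbitrary irreducible invertible weights, critical or not, subject to one qualification below. Under (H1) it also removes the noncriticality, $L\log L$ and spread-out assumptions of [MM].

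**Limitations.** Unlike [MM] and [GMX], we do not allow $N=0$ or $EN=\infty$. We do not compute $\ell$. In case (R) with $\alpha=1$ and $Q\neq0$, there may be solutions but no endogenous one. For example, $X\overset d=(X_1+X_2)/2+1$ has skewed $1$-stable solutions. In that situation we describe all solutions only in terms of one given solution (end of Section 8).

**Method.** Every solution is approximated near $0$, along subsequences, by harmonic exponents. The main new tool is Lemma 9: there is a cone that determines all harmonic functions of growth $|x|^\alpha$, and on which they all transform by one common multiplier. This makes the approximating exponent unique without any renewal theory.

Several ingredients are borrowed:

* rescaling of transforms from [DL, M];
* first-passage lines from [BK, ABM];
* random infinitely divisible laws from [C, AM];
* quasi-multiplicativity under irreducibility from [F, GL];
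* the change of measure from [K];
* the normalization in Lemma 12 from [S].

Lemma 8 adapts the classical maximum-principle proof of the Choquet–Deny theorem.

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. "Homogeneous" means positively homogeneous of degree $\alpha$.

### Matrices

Put $\kappa(a)=\min\{|ax|\wedge|a^\top x|:x\in K,\ |x|=1\}$. By (H2), a.s. $\kappa(A_v)>0$ for all $v$. A matrix preserving $K$ attains its norm on $K$, so

$$\|aB\|\wedge\|Ba\|\ge\kappa(a)\|B\|\qquad(a,B\in\overline\Gamma).\tag2$$

Every neighbourhood of an element of $\Gamma$ has positive mass under $E\sum_{|w|=n}\delta_{A_w}$ for some $n$. Hence (H3) and compactness of the unit spheres give $k\in\mathbb N$ and $c_0\in(0,1)$ such that, for all $B\in\overline\Gamma$ and $x\in K$,

$$\begin{aligned}
E\,\#\{w:|w|\le k,\ |BA_wx|\ge c_0\|B\||x|\}&\ge c_0,\\
E\,\#\{w:|w|\le k,\ |B^\top A_w^\top x|\ge c_0\|B\||x|\}&\ge c_0 .
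\end{aligned}\tag3$$

Likewise, for every nonzero $y\in K$ there are finitely many $a_j\in\Gamma$ with

$$\max_j|Ba_jy|\ge c\|B\|\qquad(B\in\overline\Gamma).\tag4$$

### Exponents

We use standard facts about infinitely divisible laws [Sa]. Exponents have nonnegative real part. They are stable under sums, positive multiples, substitutions $x\mapsto ax$ with $a\in\overline\Gamma$, and locally uniform limits. If $\phi$ is a transform, then $1-\phi$ is an exponent.

In case (P), exponents are increasing and subadditive. In case (R), the Lévy–Khintchine formula and Cauchy–Schwarz give

$$|\psi(x+y)-\psi(x)-\psi(y)|\le2\sqrt{\operatorname{Re}\psi(x)\operatorname{Re}\psi(y)}.\tag5$$

### Cuts

Let $I^\circ$ be a random set of vertices that is closed under taking ancestors. Suppose that the event $\{v\in I^\circ\}$ depends only on the marks of the strict ancestors of $v$. The *cut* $I$ with *interior* $I^\circ$ consists of the vertices outside $I^\circ$ all of whose strict ancestors lie in $I^\circ$.

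The cut is *finite* if $I^\circ$ is a.s. finite. In that case

$$\#I=1+\sum_{v\in I^\circ}(N(v)-1),\tag6$$

so $\#I$ increases with $I^\circ$. Let $\mathcal F_I$ be generated by the marks in $I^\circ$. Given $\mathcal F_I$, the subtrees rooted in a finite cut $I$ are independent copies of the tree, as one sees by conditioning on the finite set $I^\circ$.

Generation $n$ is a finite cut, with $\sigma$-field $\mathcal F_n$. We write $I\wedge n$ for the cut with interior $I^\circ\cap\{|v|<n\}$. For a matrix $B$, let $I_r(B)$ be the cut whose interior consists of the $v$ such that $\|A_uB\|>r$ for $u=v$ and for all ancestors $u$ of $v$. Thus $I_r=I_r(\mathrm{Id})$. Put $N_r=\#I_r$.

### Disintegration

An *endogenous random law* is a random probability measure $\mu$ on $K$ that is a function of the marked tree and satisfies

$$\mu=\delta_Q*T_1[\mu]_1*\dots*T_N[\mu]_N\quad\text{a.s.}$$

Here $T\mu$ denotes the image measure.

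**Lemma 3.**

1. The map $\mu\mapsto E\mu$ is a bijection from endogenous random laws onto solutions. If $\phi$ is the transform of $E\mu$ and $I$ is a finite cut, then $E[\mu|\mathcal F_I]$ has transform
$$e\Big(x,\sum_{v\in I^\circ}L(v)Q(v)\Big)\prod_{v\in I}\phi(A_vx).\tag7$$
2. Suppose that all cuts $I_r$ are finite. Then $\mu$ has transform $e^{-\Psi}$ for a random exponent $\Psi$, called *the random exponent of the solution*. If $Q=0$ and $f=-\log\phi$ near $0$, then
$$S_rf(x)\to\Psi(x)\quad\text{in probability as }r\to0.\tag8$$

*Proof.* If $\mu$ is endogenous, then $E\mu$ is a solution, and iterating the recursion up to $I$ gives (7). By martingale convergence $\mu=\lim_nE[\mu|\mathcal F_n]$, so $E\mu$ determines $\mu$.

Conversely, let $\eta$ be a solution, and let $\mu_n$ have transform (7) with $I$ equal to generation $n$. For $h\in C_0(K)$, the integrals $\mu_n(h)$ form a bounded martingale with mean $\eta(h)$. Hence $\mu_n$ converges vaguely a.s. to some $\mu$ with $E\mu=\eta$. So $\mu$ has mass one, and the convergence is weak. The recursion expressing $\mu_{n+1}$ through the $[\mu_n]_i$ passes to the limit.

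For part 2, note that every vertex lies in $I_r^\circ$ for small $r$. Therefore $E[\mu|\mathcal F_{I_r}]\to\mu$ weakly, a.s. along every sequence $r\downarrow0$. Since $\|L(v)\|\le r$ on $I_r$, these are laws of shifted row sums of a null array. By Khintchine's theorem, $\mu$ is infinitely divisible. The transforms converge locally uniformly to the nonvanishing function $e^{-\Psi}$, so their continuous logarithms converge too. This gives (8). ∎

The lemma also applies to the homogeneous equation when the $Q(v)$ are kept as unused parts of the marks.

## 3. The index $\alpha$

Let $X$ solve (1). Put $Y=X$ in case (P). In case (R) put $Y=X-X'$, with $X'$ an independent copy of $X$. Define

$$G(r)=E(1\wedge r|Y|)^p,\qquad f_0(x)=1-Ee(x,Y)\in[0,1].$$

Let $\zeta=d^{-1/2}(1,\dots,1)$ in case (P), and let $\zeta$ be uniform on the unit ball in case (R). Then $1-Ee(\zeta,y)\ge c(1\wedge|y|)^p$ on $K$. Consequently

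$$f_0(x)\le2G(|x|),\qquad Ef_0(B\zeta)\ge cE(1\wedge|B^\top Y|)^p\quad(B\in\overline\Gamma).\tag9$$

Suppose that $Y$ is not a.s. zero. Then $\tau\mapsto\log G(e^\tau)$ is nondecreasing and $p$-Lipschitz. Let $\mathcal G$ be the set of pointwise limits of $t\mapsto G(rt)/G(r)$ along sequences $r\to0$. Every such sequence has a convergent subsequence. If $\gamma\in\mathcal G$ and $s>0$, then $\gamma(s\,\cdot)/\gamma(s)\in\mathcal G$.

**Lemma 4.** There is a constant $C_0$ such that $E\sum_{v\in I}\gamma(\|A_v\|)\le C_0$ for every finite cut $I$ and every $\gamma\in\mathcal G$.

*Proof.* For $0\le j\le k$, let $I^j$ be the cut $j$ generations beyond $I$. Put

$$\Delta_r=\prod_{j\le k}\prod_{v\in I^j}\big(1-2G(r\|A_v\|)\big)_+ .$$

Then $\Delta_r\to1$ a.s. as $r\to0$. By (7), together with Jensen's inequality in case (R),

$$1-f_0(x)\le E\prod_{v\in I^j}(1-f_0(A_vx)).$$

For $z_v\in[0,1]$ we have $1-\prod(1-z_v)\ge(\sum z_v)\prod(1-z_v)$. Thus, for $|x|\le r$,

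$$2G(r)\ge E\Big[\Delta_r\sum_{v\in I^j}f_0(A_vx)\Big].$$

Take $x=r\zeta$, average over $\zeta$ using (9), and sum over $j$. With $Y$ independent of the tree, we get

$$CG(r)\ge E\Big[\Delta_r\sum_{v\in I}\sum_{|w|\le k}\big(1\wedge r|A_v^\top[A_w]_v^\top Y|\big)^p\Big].$$

Let $\Xi_v$ be the number of vertices $vw$ with $|w|\le k$. By dominated convergence, $\delta_{v,r}=E[(1-\Delta_r)\Xi_v|\mathcal F_I]\to0$ a.s. Conditioning on $\mathcal F_I$ and $Y$, and using the second line of (3), gives

$$CG(r)\ge c_0^p\,E\sum_{v\in I}(c_0-\delta_{v,r})_+\,G(r\|A_v\|).$$

Divide by $G(r)$ and apply Fatou's lemma. ∎

**Proof of Theorem 1(a).** Suppose that some solution has $Y\not\equiv0$, and take $\gamma\in\mathcal G$. Lemma 4 gives

$$E\sum_{|v|=n}\frac{\gamma(e^\tau\|A_v\|)}{\gamma(e^\tau)}\le C_0\qquad(n\in\mathbb N,\ \tau\in\mathbb R).$$

Choose a sequence $R\to\infty$ along which $R^{-1}\log\gamma(e^R)\to\theta\in[0,p]$. By the Lipschitz property, for every $t>0$,

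$$\frac1R\int_0^R\log\frac{\gamma(e^\tau t)}{\gamma(e^\tau)}\,d\tau\to\theta\log t .$$

Average the preceding bound over $\tau\in[0,R]$. Jensen's inequality and Fatou's lemma give $m_n(\theta)\le C_0$ for all $n$. Hence $m(\theta)\le1$, and $\theta>0$ because $m(0)=EN>1$. This proves the first assertion.

Now let $m(\theta)\le1$ for some $\theta\in(0,p]$. Some $m_n(\theta)$ is finite, so $m_1(\theta)<\infty$ by (2). Hence every $m_n$ is finite and continuous on $[0,\theta]$. On this interval, (3) gives

$$\sum_{j=0}^km_{n+j+l}\ge c_0^{1+p}m_nm_l .$$

Also $m_{n+j+l}\le m_1^jm_{n+l}$. Thus $c\,m_nm_l\le m_{n+l}\le m_nm_l$ uniformly on $[0,\theta]$, and so $m^n\le m_n\le m^n/c$.

It follows that $m_n^{1/n}\to m$ uniformly, so $m$ is continuous on $[0,\theta]$. Therefore $\alpha$ exists, is positive, and satisfies $m(\alpha)=1$. ∎

From now on we assume that $\alpha$ exists. We have just shown that

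$$1\le m_n(\alpha)\le C\qquad\text{for all }n.\tag{10}$$

## 4. First-passage cuts

**Lemma 5.** There is a finite measure $\sigma$ on the unit sphere of $K$ such that

$$\int h\,d\sigma=\int E\sum_ih(T_iy)\,\sigma(dy)\tag{11}$$

for all continuous homogeneous $h$, and such that $H(x)=\int|\langle x,y\rangle|^\alpha\sigma(dy)\asymp|x|^\alpha$. In particular $H\in\mathcal E$.

*Proof.* Choose a basis $y_1,\dots,y_d\in K$ of $\mathbb R^d$. Define measures $\sigma_n$ on the sphere by

$$\int h\,d\sigma_n=E\sum_{|v|=n}\sum_jh(L(v)y_j)\qquad(h\text{ homogeneous}).$$

Their masses are bounded by (10). Let $\sigma$ be a weak limit point of their Cesàro averages. Since $\int h\,d\sigma_{n+1}=\int E\sum_ih(T_iy)\,\sigma_n(dy)$, identity (11) holds. By (3) and (10),

$$\sum_{j=0}^k\int|\langle x,y\rangle|^\alpha\sigma_{n+j}(dy)\ge c\sum_{j=0}^kE\sum_{|v|=n+j}|A_vx|^\alpha\ge c'm_n(\alpha)|x|^\alpha\ge c'|x|^\alpha .$$

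Hence $H\asymp|\cdot|^\alpha$. The function $H$ is harmonic by (11), and it is an exponent because $\alpha\le p$. ∎

Fix $\varepsilon\in(0,1)$ with $E\#\{i\le N:\kappa(A_i)<\varepsilon\}\le(EN-1)/3$. Put

$$N_r'=\#\{v\in I_r:\|A_v\|>\varepsilon r\}.$$

**Lemma 6.** For $0<r<1$, the cut $I_r$ is finite, and

$$r^{-\alpha}\le EN_r\le Cr^{-\alpha},\qquad EN_r'\ge\tfrac23EN_r .$$

As $r\to0$, we have $N_r\to\infty$ in probability and $P(N_r'\ge N_r/2)\to1$.

*Proof.* Call a vertex $vi$ *bad* if $\kappa(T_i(v))<\varepsilon$. Let $I=I_r\wedge n$ with $n\ge1$. By (6), $E\#I=1+(EN-1)E\#I^\circ$. So the expected number of bad vertices in $I$ is at most $E\#I/3$. By (2), all other $v\in I$ satisfy $\|A_v\|>\varepsilon r$.

Harmonicity gives $E\sum_{v\in I}H(A_vx)=H(x)$. Summing over the standard basis vectors $x$, we obtain

$$\tfrac23(\varepsilon r)^\alpha E\#I\le E\sum_{v\in I}\|A_v\|^\alpha\le C.$$

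Letting $n\to\infty$ shows that $E\#I_r^\circ\le Cr^{-\alpha}$. Hence $I_r$ is finite and $EN_r\le Cr^{-\alpha}$. The same count of bad vertices gives $EN_r'\ge\frac23EN_r$.

Suppose that $r^\alpha EN_r<1$. Then $\rho=r^\theta EN_r<1$ for some $\theta\in(0,\alpha)$. Each vertex of generation $n$ either lies in $I_r^\circ$ or has a unique ancestor, possibly itself, in $I_r$. Therefore

$$m_n(\theta)\le r^{\theta-\alpha}m_n(\alpha)+\rho\max_{j<n}m_j(\theta).$$

By (10), $m_n(\theta)$ is bounded in $n$. This contradicts the minimality of $\alpha$.

Finally, reveal the marks of $I_r^\circ$ in breadth-first order. Each vertex to be revealed is determined by the marks already seen, so these marks form an initial segment of an i.i.d. sequence. The length $\#I_r^\circ$ of this segment tends to infinity a.s. as $r\to0$.

By the strong law of large numbers, $N_r/\#I_r^\circ\to EN-1$ in probability. Likewise, the number of bad children of vertices in $I_r^\circ$, divided by $\#I_r^\circ$, converges in probability to a constant at most $(EN-1)/3$. The last two assertions follow. ∎

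**Lemma 7.** Let $g$ be harmonic with $|g|\le CH$, and let $I$ be a cut with $I^\circ\subset I_r^\circ$ for some $r>0$. Then $E\sum_{v\in I}g(A_vx)=g(x)$.

*Proof.* The identity holds for $I\wedge n$, and $E\sum_{v\in I}H(A_vx)\le H(x)$. It therefore suffices to prove

$$E\sum_{v\in I_r^\circ,\,|v|=n}H(A_vx)\to0\qquad(n\to\infty).\tag{12}$$

For $x\ne0$, let $\mathbf P_x$ be the law of a sequence $(M_n)$ of matrices with marginals

$$H(x)^{-1}H(a_n\cdots a_1x)\,\nu(da_1)\cdots\nu(da_n).$$

These marginals are consistent because $H$ is harmonic. Put $B_n=M_n\cdots M_1$ and $\Omega_0=\{\inf_n\|B_n\|=0\}$. The expression in (12) equals $H(x)\mathbf P_x(\min_{j\le n}\|B_j\|>r)$. So it is enough to show that $\mathbf P_x(\Omega_0)=1$.

Set

$$h(x)=H(x)\mathbf P_x(\Omega_0)=\lim_{s\downarrow0}ES_sH(x).$$

By (2), $\Omega_0$ is a.s. invariant under the shift of $(M_n)$. Hence

$$\mathbf P_x(\Omega_0\,|\,M_1,\dots,M_n)=(h/H)(B_nx),$$

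and $h$ is harmonic. By dominated convergence, (3) and Lemma 6,

$$(k+1)h(x)=\sum_{j=0}^k\mathcal P^jh(x)\ge c|x|^\alpha\liminf_{s\to0}E\sum_{v\in I_s}\|A_v\|^\alpha\ge c'|x|^\alpha .$$

So the conditional probabilities of $\Omega_0$ are bounded away from zero. Lévy's zero–one law gives $\mathbf P_x(\Omega_0)=1$. ∎

## 5. Harmonic functions

Let $\mathcal H$ be the space of harmonic functions $g:K\to\mathbb C$ with $g(0)=0$ such that, for some $C$,

$$|g(x)-g(y)|\le C(|x|+|y|)^{\alpha/2}|x-y|^{\alpha/2}.\tag{13}$$

We have $\mathcal E\subset\mathcal H$. This follows from monotonicity and subadditivity in case (P), and from (5) in case (R).

For $g\in\mathcal H$ write

$$\hat g=g/H,\qquad\|g\|=\sup_{x\ne0}|\hat g(x)|,\qquad g_t(x)=t^{-\alpha}g(tx).$$

The scalings $g\mapsto g_t$ are isometries and preserve the constant in (13). Moreover,

$$|\hat g(x)-\hat g(y)|\le C'\big(|x-y|/|x|\big)^{\alpha/2},\tag{14}$$

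where $C'$ depends on $g$ only through the constant in (13). Since $m_1(\alpha)<\infty$, pointwise limits of elements of $\mathcal H$ with a common constant in (13) lie in $\mathcal H$.

We repeatedly use the following immediate maximum principle.

**(MP)** If $h\ge0$ is continuous, $\mathcal Ph\le h$ and $h(x)=0$, then $h$ vanishes on $\Gamma x$. If $h$ is also homogeneous, it vanishes on $\overline\Gamma x$.

**Lemma 8 (almost periodicity).** Let $g\in\mathcal H$. Let $a\in\Gamma$ have spectral radius $\lambda>0$, and let $\lambda\omega_1,\lambda\omega_2,\dots$ be its distinct eigenvalues of modulus $\lambda$. Then

$$\|g_{\lambda^q}-g\|\le C\max_l|\omega_l^q-1|^{\alpha/2}\qquad(q\in\mathbb Z).\tag{15}$$

Consequently $\tau\mapsto g_{e^\tau}$ is almost periodic in norm, the set $\{g_t:t>0\}$ is precompact in norm, and $\|g\|=\sup_{|x|\ge1}|\hat g(x)|$.

*Proof.* We may assume that $g$ is real and $q\ge1$. Put

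$$t=\lambda^q,\qquad\delta=\max_l|\omega_l^q-1|,\qquad s=\sup_{x\ne0}\big(\hat g(tx)-\hat g(x)\big).$$

Take a maximizing sequence, rescale it to the unit sphere, and apply Arzelà–Ascoli to the corresponding scalings of $g$. We obtain $h\in\mathcal H$, with the same constant in (13), such that $sH-(h_t-h)$ is nonnegative and vanishes at a unit vector $x_*$. By (MP),

$$\hat h(tx)-\hat h(x)=s\qquad(x\in\Gamma x_*\setminus\{0\}).$$

Let $B$ be a limit point of $a^n/\|a^n\|$. It annihilates the generalized eigenspaces of $a$ for eigenvalues of modulus less than $\lambda$. By (H3), choose $a'\in\Gamma$ with $Ba'x_*\ne0$. The Jordan form then gives

$$x_n:=a^na'x_*=n^j\lambda^n\Big(\sum_l\omega_l^ny_l+o(1)\Big)$$

for some $j\ge0$ and complex vectors $y_l\in\ker(a-\lambda\omega_l)$, not all zero. These eigenspaces are linearly independent, so

$$\limsup_n\frac{|x_{n+q}-tx_n|}{|tx_n|}\le C\delta,$$

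with $C$ depending only on $a$. By (14),

$$\hat h(x_{n+q})-\hat h(x_n)\ge s-C\delta^{\alpha/2}-o(1).$$

Since $\hat h$ is bounded, telescoping forces $s\le C\delta^{\alpha/2}$. Applying this also to $-g$ proves (15).

By Lemma 6, there is $a\in\Gamma$ with $\kappa(a)>0$ and $\|a\|<1$. Its spectral radius lies in $(0,1)$. For every $\eta>0$, the integers $q$ with $\max_l|\omega_l^q-1|<\eta$ have bounded gaps. Also, $t\mapsto g_t$ is norm-continuous by (14). This proves almost periodicity, which implies precompactness. The formula for $\|g\|$ follows by using arbitrarily large almost periods. ∎

**Lemma 9 (rigidity).**

1. For every nonzero $\pi\in\overline\Gamma$, a function $g\in\mathcal H$ that vanishes on $\pi K$ is identically zero.
2. There are a nonzero $\pi\in\overline\Gamma$ and a function $\chi:\Gamma\to[0,\infty)$ such that, with $D=\pi K$,
$$g(ay)=\chi(a)g(y)\qquad(g\in\mathcal H,\ a\in\Gamma,\ y\in D).\tag{16}$$

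*Proof.* 1. The function $g^*(x)=\sup_t|g_t(x)|$ is continuous and homogeneous, and $g^*\le\mathcal Pg^*$. The nonnegative function $\|g\|H-g^*$ vanishes at some unit vector $x$. By (MP), it vanishes on $\overline\Gamma x$. Choose $a\in\Gamma$ with $\pi ax\ne0$. Then $\|g\|H(\pi ax)=g^*(\pi ax)=0$.

2. By compactness and Zorn's lemma, there is a minimal closed cone $\mathcal L\ne\{0\}$ in $\overline\Gamma$ with $\overline\Gamma\mathcal L\subset\mathcal L$. For every nonzero $B\in\mathcal L$, the closure of $\overline\Gamma B$ equals $\mathcal L$. Hence all nonzero elements of $\mathcal L$ have the same kernel.

Fix a nonzero $\pi\in\mathcal L$ and a vector $x_0\in K$ outside this kernel. Put $\chi_0(B)=H(Bx_0)$. Then $\chi_0>0$ on $\mathcal L\setminus\{0\}$, and $\chi_0(B)=E\sum_i\chi_0(A_iB)$.

Fix $g\in\mathcal H$ and $x\in K$. By Lemma 8, for each $B\in\mathcal L$ the function

$$U(B):\ \tau\mapsto e^{-\alpha\tau}g(e^\tau Bx)$$

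is almost periodic. By (13), $U$ is continuous in $B$ for the supremum norm. Harmonicity gives $U(B)=E\sum_iU(A_iB)$.

Equip the continuous almost periodic functions with the Bohr inner product

$$(U_1,U_2)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^RU_1\overline{U_2}\,d\tau .$$

It is translation invariant and positive definite [Co]. Denote its norm by $\|\cdot\|_2$. Then $B\mapsto\|U(B)\|_2$ is continuous and homogeneous, and

$$\|U(B)\|_2\le E\sum_i\|U(A_iB)\|_2 .$$

Let $M$ be the maximum of $\|U\|_2/\chi_0$ on $\mathcal L\setminus\{0\}$. As in (MP), the closed cone $\{B\in\mathcal L:\|U(B)\|_2=M\chi_0(B)\}$ is stable under left multiplication by $\overline\Gamma$. By minimality it equals $\mathcal L$.

So $\tilde U=U/\chi_0$ has constant norm $M$. For $B\ne0$,

$$E\sum_i\chi_0(A_iB)\,\|\tilde U(A_iB)-\tilde U(B)\|_2^2=2M^2\chi_0(B)-2\operatorname{Re}\big(U(B),\tilde U(B)\big)=0 .$$

By continuity, $U(aB)=\chi_0(aB)\tilde U(B)$ for all $a\in\operatorname{supp}\nu$. By iteration, the same holds for all $a\in\Gamma$. Take $B=\pi$ and evaluate at $\tau=0$. This gives (16) with $\chi(a)=\chi_0(a\pi)/\chi_0(\pi)$, which does not depend on $g$ or $x$. ∎

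Fix $D$ and $\chi$ as in part 2, and put $\chi_r=\sum_{v\in I_r}\chi(A_v)$. By (H2), $\chi_r>0$ a.s. We have

$$S_rg(y)=\chi_r\,g(y)\qquad(g\in\mathcal H,\ y\in D).\tag{17}$$

## 6. Solutions near the origin

Let $X$ be a solution, with $G$ as in Section 3. Suppose $G\not\equiv0$. For $\gamma\in\mathcal G$ and $s<1$, Lemma 4 applied to $I_s$ gives $\varepsilon^p\gamma(s)EN_s'\le C_0$. By Lemma 6,

$$G(sr)\le Cs^\alpha G(r)\qquad(0<s\le1,\ r\le r_0(s)),\tag{18}$$

with $C$ independent of $s$. Iterating (18) for one sufficiently small $s$ shows that, for every $\theta\in(0,\alpha)$,

$$G(sr)\le C_\theta s^\theta G(r)\qquad(0<s\le1,\ r\le r_\theta).\tag{19}$$

Both bounds hold trivially if $G\equiv0$. Since $P(|Y|>1/r)\le G(r)$, **every solution is integrable when $\alpha>1$.**

Call a solution of the homogeneous equation *reduced* if $\alpha\le1$, or if $\alpha>1$ and $EX=0$.

**Lemma 10.** Let $\phi$ be the transform of a nonzero reduced solution. Near $0$ put

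$$f=-\log\phi,\qquad F(r)=\sup_{|x|\le r}|f(x)|>0,\qquad\beta_r=F(r)r^{-\alpha}.$$

Every sequence $r\to0$ has a subsequence along which the following hold for some nonzero $\psi\in\mathcal E$.

1. For every $R>0$, $\ \sup_{|y|\le Rr}|f(y)-\beta_r\psi(y)|=o(F(r))$.
2. There are $y\in D$ and finitely many $a_j\in\Gamma$ such that
$$P\Big(F(r)N_r\le C\sum_j|S_rf(a_jy)|\Big)\to1.$$
In particular, $F(r)N_r$ is tight, by (8).

*Proof.* **Compactness.** All estimates on $f$ below are for small arguments. By (9),

$$0\le\operatorname{Re}f(x)\le CG(|x|),\qquad G(r)\le CF(r).\tag{20}$$

In case (P), $F\asymp G$ and $|f(x)-f(y)|\le CG(|x-y|)$.

In case (R), Cauchy–Schwarz gives $|\phi(x+y)-\phi(x)\phi(y)|^2\le f_0(x)f_0(y)$. Hence

$$|f(x+y)-f(x)-f(y)|\le C\sqrt{G(|x|)G(|y|)}.\tag{21}$$

In particular $|F(2r)-2F(r)|\le CG(r)$. This yields $F(2r)\le CF(r)$ and

$$F(2^{-n}r)\le2^{-n}F(r)+C\sum_{j=1}^n2^{j-n}G(2^{-j}r).$$

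By (19) and (20), the right side divided by $F(r)$ tends to zero as $n\to\infty$, uniformly in small $r$.

If $\alpha>1$, we also use

$$F(r)\le2^nF(2^{-n}r)+C\sum_{j=1}^n2^jG(2^{-j}r).$$

Here $2^nF(2^{-n}r)\to0$ because $EX=0$. So (19) with $\theta>1$ gives $F\le CG$.

In all cases, the functions $f(r\,\cdot)/F(r)$ are locally bounded and equicontinuous as $r\to0$. Along a subsequence they converge locally uniformly to a function $g$ with $\sup_{|x|\le1}|g(x)|=1$. This $g$ is an exponent, since it is also the limit of $(1-\phi(r\,\cdot))/F(r)$. By (18) and (20),

$$\operatorname{Re}g(x)\le C|x|^\alpha\qquad(|x|\le1).$$

In case (P), and when $\alpha>1$, the same bound holds for $|g|$, because then $F\le CG$.

**Harmonicity.** Let $I$ be a finite cut with $E\#I<\infty$ and $\|A_v\|\le1$ on $I$. By (7),

$$1-\phi(rx)=E\Big[1-\exp\Big(-\sum_{v\in I}f(rA_vx)\Big)\Big].$$

After division by $F(r)$, the integrand is bounded in modulus by $\#I\cdot F(r|x|)/F(r)$. Dominated convergence gives

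$$g(x)=E\sum_{v\in I}g(A_vx).\tag{22}$$

Taking $I=I_{1/|x|}$ and using Lemma 6, we get

$$|g(x)|\le C_1|x|^\alpha\qquad(|x|\ge1).\tag{23}$$

Next take $I=\{iv:i\le N,\ v\in[I_{s_i}]_i\}$ with $s_i=1/\|A_i\|$. Its expected size is at most $CE\sum_i(1+\|A_i\|^\alpha)<\infty$. Apply (22) to this cut, condition on the mark of the root, and apply (22) in each subtree. The result is $g=\mathcal Pg$.

**Growth near zero.** It remains to prove $|g(x)|\le C|x|^\alpha$ for $|x|\le1$ in case (R) with $\alpha\le1$. Let $\Pi$ be the Lévy measure of $g$, and let $q$ be its quadratic part. Then

$$h(x):=g(x)-\tfrac12g(2x)=-q(x)+\tfrac12\int\big(1-e^{\mathrm i\langle x,z\rangle}\big)^2\,\Pi(dz).$$

By Cauchy–Schwarz,

$$|h(x)-h(y)|\le C\sqrt{\operatorname{Re}g(x-y)}\,\Big(\sqrt{\operatorname{Re}g(x)}+\sqrt{\operatorname{Re}g(y)}\Big).$$

Since $\operatorname{Re}g\le C|\cdot|^\alpha$ everywhere, $h\in\mathcal H$. Therefore

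$$h^{(n)}(x):=g(x)-2^{-n}g(2^nx)=\sum_{j=0}^{n-1}2^{-j}h(2^jx)$$

also belongs to $\mathcal H$.

By (23) and $\alpha\le1$, we have $|h^{(n)}(x)|\le2C_1|x|^\alpha$ for $|x|\ge1$. Lemma 8 then gives $\sup_n\|h^{(n)}\|<\infty$. For any $x\ne0$, choose $n$ with $2^n|x|\ge1$. Then

$$|g(x)|\le|h^{(n)}(x)|+C_1|x|^\alpha\le C|x|^\alpha.$$

Thus $g\in\mathcal E$ in all cases.

**Conclusion.** By Lemma 8, along a further subsequence $g_{1/r}\to\psi$ in norm, where $\psi\in\mathcal E$ and $\|\psi\|=\|g\|>0$. Uniformly for $|y|\le Rr$,

$$f(y)=F(r)\big(g(y/r)+o(1)\big)=\beta_rg_{1/r}(y)+o(F(r)).$$

This proves part 1.

By Lemma 9, choose $y\in D$ with $\psi(y)\ne0$, and take $a_j$ as in (4). By (16),

$$\psi(A_va_jy)=\hat\psi(y)H(A_va_jy).$$

Together with part 1, this gives

$$\Big|\sum_jS_rf(a_jy)\Big|\ge c\beta_r\sum_{v\in I_r}\|A_v\|^\alpha-o(F(r))N_r\ge F(r)\big(c\varepsilon^\alpha N_r'-o(1)N_r\big).$$

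Part 2 follows from Lemma 6. ∎

## 7. Construction of solutions

In this section $Q=0$.

**Lemma 11.** Let $\psi\in\mathcal E$, and let $c_r>0$ be constants such that $c_rr^\alpha N_r$ is tight as $r\to0$. Along some sequence $r\to0$, the transforms $\phi_r=E\exp(-c_rS_r\psi)$ converge to the transform $\phi$ of a solution. Along this sequence, for all $n$ and $x$,

$$E\big[e^{-c_rS_r\psi(x)}\,\big|\,\mathcal F_n\big]\to\prod_{|u|=n}\phi(A_ux)\quad\text{a.s.}\tag{24}$$

*Proof.* We have

$$|1-\phi_r(x)|\le E\big[2\wedge C|x|^\alpha c_rr^\alpha N_r\big].$$

So the corresponding laws are tight as $r\to0$, and $\phi_r$ converges to a transform $\phi$ along some sequence. Also $c_rr^\alpha\to0$, because $N_r\to\infty$ in probability.

For $B\in\Gamma$ with $\kappa(B)>0$, define $\phi_r^B$ like $\phi_r$, but with the sum taken over $I_r(B)$. We claim that

$$\phi_r^B(x)-\phi_r(x)\to0\qquad\text{for every }x.\tag{25}$$

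By (2), choose $\delta\in(0,1)$ with $\delta\|a\|\le\|aB\|\le\|a\|/\delta$ for all $a\in\Gamma$. Then the interior of $I_r(B)$ contains $I_{r/\delta}^\circ$, and $\|A_v\|\le r/\delta$ on $I_r(B)$.

For $u\in I_{r/\delta}$, the part of $I_r(B)$ in the subtree at $u$ is the cut $I_r(A_uB)$ of that subtree. Its interior is contained in $[I_{\delta^2}^\circ]_u$, because $\|A_uB\|\le r/\delta^2$. Let $Y_u$ be the sum of $c_r\psi(A_vx)$ over this part. With $\eta_r=Cc_rr^\alpha\to0$, we have

$$\operatorname{Re}Y_u\ge0,\qquad|Y_u|\le\eta_r[N_{\delta^2}]_u .$$

By Lemma 7,

$$E[Y_u|\mathcal F_{I_{r/\delta}}]=z_u:=c_r\psi(A_ux),\qquad |z_u|\le\eta_r .$$

For $\operatorname{Re}z\ge0$ we have $|e^{-z}-1+z|\le|z|^2\wedge2|z|$. Hence

$$\big|E[e^{-Y_u}|\mathcal F_{I_{r/\delta}}]-e^{-z_u}\big|\le E\big[(\eta_rN_{\delta^2})^2\wedge2\eta_rN_{\delta^2}\big]+\eta_r^2=o(\eta_r).$$

The $Y_u$ are conditionally independent, and $N_{r/\delta}\le N_r$. Therefore

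$$\big|\phi_r^B(x)-Ee^{-c_rS_{r/\delta}\psi(x)}\big|\le E\big[2\wedge o(\eta_r)N_r\big]\to0 .$$

The same estimate holds for $B=\mathrm{Id}$ with the same $\delta$. This proves (25).

On the event $\{r<\min_{|u|\le n}\|A_u\|\}$, the left side of (24) equals $\prod_{|u|=n}\phi_r^{A_u}(A_ux)$. So (24) follows from (25). Taking expectations with $n=1$ shows that $\phi$ is the transform of a solution. ∎

**Lemma 12.** There is a nonzero reduced solution whose transform takes values in $[0,1]$.

*Proof.* Define $n_r>0$ by $Ee^{-N_r/n_r}=1/2$. We first show that $N_r/n_r$ is tight as $r\to0$.

Suppose that $N_r/n_r$ converges in law on $[0,\infty]$ along a sequence $r\to0$. Let $q\ge1/2$ be the probability that the limit is finite. For $s\in(0,1)$, submultiplicativity of the norm gives $E[N_r|\mathcal F_{I_{r/s}}]\le N_{r/s}EN_s$. By Markov's inequality,

$$P(N_{r/s}\le Rn_r)\le P(N_r\le R'n_r)+R\,EN_s/R'.$$

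Letting $r\to0$ and then $R'\to\infty$, we find

$$\limsup_{r}P(N_{r/s}\le Rn_r)\le q\qquad\text{for all }R\text{ and }s.$$

Put $s_i=\kappa(A_i)\wedge\frac12$. By (2), $N_r\ge\sum_i[N_{r/s_i}]_i$ for $r<1$. Conditioning on the mark of the root and using the reverse Fatou lemma, we get $\limsup_rP(N_r\le Rn_r)\le Eq^N$ for every $R$. Thus $q\le Eq^N$. Since $q>0$, (H1) forces $q=1$. This proves tightness.

Now apply Lemma 11 with $\psi=H$ and $c_r=r^{-\alpha}/n_r$. The resulting transform $\phi$ takes values in $[0,1]$. In case (R) the solution is therefore symmetric, so in both cases it is reduced.

If $\phi\equiv1$, then $c_rS_rH(x)\to0$ in probability for each standard basis vector $x$. This gives $N_r'/n_r\to0$ and, by Lemma 6, $N_r/n_r\to0$ in probability. That contradicts the definition of $n_r$. ∎

## 8. Proof of Theorem 1(b)–(d)

In Steps 1–5 we take $Q=0$.

**Step 1: the norming.** Let $\phi_*$ be the transform from Lemma 12, and let $\Psi_*$ be its random exponent. By (8), $\Psi_*\ge0$. Apply Lemma 10 to $\phi_*$ along some sequence, and let $y_*\in D$ and $a_j$ be as in part 2 of that lemma. Put $\xi=\Psi_*(y_*)$.

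We claim that $P(\xi>0)>0$. Otherwise $\phi_*(y_*)=1$. The equation $\phi_*(x)=E\prod_i\phi_*(A_ix)$ and continuity then give $\phi_*=1$ on $\Gamma y_*$. So $\Psi_*(a_jy_*)=0$ a.s. for all $j$. By Lemma 10(2) and (8), $F(r)N_r\to0$ in probability. By (8) again, $\Psi_*$ vanishes on the unit ball. This is impossible, since the solution is nonzero.

Define $\ell(r)>0$ by

$$Ee^{-\ell(r)\chi_r}=Ee^{-\xi}.$$

Given any sequence $r\to0$, pass to a subsequence as in Lemma 10. By (8), (17) and both parts of that lemma,

$$\beta_r\psi(y_*)\chi_r\to\xi\quad\text{in probability}.$$

In particular $\psi(y_*)>0$. Since $t\mapsto Ee^{-t\xi}$ is strictly decreasing, $\ell(r)\sim\beta_r\psi(y_*)$ along the subsequence. As the sequence was arbitrary, we conclude that, as $r\to0$,

$$\ell(r)\chi_r\to\xi\ \text{ in probability},\qquad\ell(r)r^\alpha N_r\ \text{ is tight}.\tag{26}$$

**Step 2: reduced solutions.** Consider a reduced solution with transform $\phi=e^{-f}$ near $0$ and random exponent $\Psi$. We show that there is a unique $\psi\in\mathcal E$ such that

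$$\sup_{|y|\le Rr}|f(y)-\ell(r)\psi(y)|=o(\ell(r)r^\alpha)\qquad\text{for every }R.\tag{27}$$

For the zero solution, take $\psi=0$. Otherwise, start from any sequence $r\to0$, and take a subsequence and an exponent $\psi'$ from Lemma 10. Choose $y\in D$ with $\psi'(y)\ne0$. As in Step 1, $\beta_r\psi'(y)\chi_r\to\Psi(y)$ in probability.

Comparing with (26) on the event $\{\xi>0\}$, we see that $\beta_r/\ell(r)$ converges to some $t\in[0,\infty)$. So (27) holds along the subsequence, with $\psi=t\psi'$. By (8), (17) and (26), along this subsequence,

$$\Psi(x)=\lim\ell(r)S_r\psi(x)\quad(x\in K),\qquad\Psi(y)=\xi\psi(y)\quad(y\in D).\tag{28}$$

The second identity determines $\psi$ on $D$, and hence on $K$ by Lemma 9. So $\psi$ does not depend on the subsequence, and (27) and (28) hold as $r\to0$.

We call $\psi$ the *profile* of the solution. By (28), $\Psi=W_\psi$, so the profile determines the solution.

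**Step 3: means.** Let $\alpha>1$, and let $\mu$ be the endogenous random law of a solution $X$. Put $b=EX$. The mean $Z=\int y\,\mu(dy)$ is integrable and satisfies $Z=\sum_iT_i[Z]_i$. Hence

$$E[Z|\mathcal F_n]=\sum_{|v|=n}L(v)b,$$

so $b\in V$ and $Z=Z_b$. The random law $\mu*\delta_{-Z}$ is endogenous and belongs to a reduced solution. By Step 2,

$$\Psi(x)=W_{\psi}(x)-\mathrm i\langle x,Z_b\rangle\tag{29}$$

for a unique pair $(\psi,b)$.

Conversely, $Z_b=\sum_iT_i[Z_b]_i$ for every $b\in V$. So shifting the random law of a reduced solution by $Z_b$ gives a solution with mean $b$.

**Step 4: every profile occurs.** Let $\psi\in\mathcal E$. By (26), Lemma 11 applies with $c_r=\ell(r)$. Let $\phi$ be the resulting transform and $\Psi$ the random exponent. For $y\in D$, (17), (24) and (26) give

$$\prod_{|u|=n}\phi(A_uy)=E\big[e^{-\xi\psi(y)}\,\big|\,\mathcal F_n\big].$$

Letting $n\to\infty$, we get $e^{-\Psi(y)}=e^{-\xi\psi(y)}$ a.s. Both $\Psi$ and $\xi\psi$ are continuous and vanish at $0$, so a.s. $\Psi=\xi\psi$ on the cone $D$.

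If $\alpha\le1$, the solution is reduced. By (28), its profile agrees with $\psi$ on $D$.

If $\alpha>1$, let $(\psi',b)$ be the pair given by (29). Then

$$\xi\psi(y)=\xi\psi'(y)-\mathrm i\langle y,Z_b\rangle\qquad(y\in D).$$

Replace $y$ by $ty$, divide by $t$, and let $t\to0$. This gives $\langle y,Z_b\rangle=0$, so $\psi'=\psi$ on $D$.

In both cases, Lemma 9 shows that $\psi$ is the profile of a reduced solution. Together with Steps 2 and 3, this proves (c) and the existence of all the random exponents $W_\psi$.

**Step 5: the rest of (b).** Taking $r=|y|$ in (27) gives the asymptotic formula in (b). Now take $\psi=H$, a unit vector $x$ and $s>0$. By (27), $f(srx)/H(srx)$ is asymptotic to both $\ell(r)$ and $\ell(sr)$. So $\ell$ is slowly varying, and it may be replaced by an asymptotically equivalent continuous function.

The function $W_H$ is homogeneous. Therefore

$$q(x)=P(W_H(x)=0)=\inf_{t>0}Ee^{-W_H(tx)}$$

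is upper semicontinuous and constant on rays. It satisfies $q(x)=E\prod_iq(A_ix)$. By the asymptotic formula, $q(x)<1$ for $x\ne0$. The maximum $q_*$ of $q$ on the unit sphere thus satisfies $q_*<1$ and $q_*\le Eq_*^N$. By (H1), $q_*=0$.

**Step 6: arbitrary $Q$.** If $W^*$ is an endogenous solution in case (R), then $\mu\mapsto\mu*\delta_{W^*}$ is a bijection between the endogenous random laws of the homogeneous equation and those of (1). So the formula in (d) follows from (c).

In case (P), let $\mu$ be an endogenous random law for (1). Iterating its recursion shows that, for every $n$, it is carried by $\sum_{|v|<n}L(v)Q(v)+K$. Hence $W^0=\sum_vL(v)Q(v)$ is a.s. finite, and $\mu$ is carried by $W^0+K$. Conversely, if $W^0$ is a.s. finite, it is an endogenous solution. Shifting by $W^0$ is therefore a bijection between the two sets of endogenous random laws on $K$.

This proves (d) in case (P) with $W^*=W^0$. **In case (P), $W^*$ in (d) is always understood to be this minimal endogenous solution.** (When $\alpha=1$ there are larger ones, which correspond to nonzero linear $\psi\in\mathcal E$.)

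Finally, consider case (R) with $\alpha\ne1$, and let $\Psi$ be the random exponent of a solution. It satisfies

$$\Psi(x)=-\mathrm i\langle x,Q\rangle+\sum_i[\Psi]_i(A_ix).\tag{30}$$

So $2\operatorname{Re}\Psi$ is the random exponent of a symmetric, hence reduced, solution of the homogeneous equation. It therefore equals $W_\psi$ for some $\psi\in\mathcal E$. Since $|W_\psi|\le\|\psi\|W_H$, there is an a.s. finite random variable $M$ with $\operatorname{Re}\Psi(x)\le M|x|^\alpha$ for all $x$. By (5),

$$\big|2^{-n-1}\Psi(2^{n+1}x)-2^{-n}\Psi(2^nx)\big|\le M2^{n(\alpha-1)}|x|^\alpha\qquad(n\in\mathbb Z).$$

Hence $2^{-n}\Psi(2^nx)$ converges locally uniformly, as $n\to+\infty$ if $\alpha<1$ and as $n\to-\infty$ if $\alpha>1$. The limit is continuous and purely imaginary, and it is additive by (5). So it equals $-\mathrm i\langle x,W^*\rangle$ for a function $W^*$ of the tree. By (30), $W^*$ is an endogenous solution. ∎

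**The case (R), $\alpha=1$, without an endogenous solution.** Let $\Psi_0$ be the random exponent of one solution. If $\Psi$ is that of any solution, then $\Psi+\overline{\Psi_0}$ is a random exponent satisfying (30) with $Q=0$. It therefore equals some $W_\psi$. Conversely, $W_\psi-\overline{\Psi_0}$ always satisfies (30). So the solutions are exactly those with transform

$$E\exp\big(\overline{\Psi_0}-W_\psi\big),$$

where $\psi$ ranges over the elements of $\mathcal E$ for which $W_\psi-\overline{\Psi_0}$ is a.s. an exponent.

## 9. Proof of Theorem 2

Let $g\in\mathcal H$, and let $a\in\Gamma$ be proximal. Applying (15) to $a^2$ gives $g_{\lambda_a^2}=g$. The numbers $\lambda_a^2$ generate a dense subgroup of $(0,\infty)$, so $g$ is homogeneous.

Fix one proximal $a$. Then $B=\lim_n(a/\lambda_a)^{2n}$ belongs to $\overline\Gamma$ and has rank one. Write $B=zz_*^\top$. By Lemma 9(1), $g$ is determined by its restriction to $BK$.

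In case (P), $BK$ is a ray. Hence $\mathcal H=\mathbb CH$, which proves assertion 1.

In case (R), $g$ is determined by $g(z)$ and $g(-z)$. So the even elements of $\mathcal H$ are the multiples of $H$, and the odd elements form a space of dimension at most one. The real part of an exponent is even and its imaginary part is odd.

Suppose that $\mathcal H$ contains a nonzero real odd function $g$, normalized by $\max g/H=1$. By (MP), the closed cone $\mathcal A=\{g=H\}$ is $\overline\Gamma$-invariant. Since $g$ is odd, $\mathcal A\cap-\mathcal A=\{0\}$. By (H3), $\mathcal A$ contains a nonzero multiple of $z$. After changing the signs of $z$ and $z_*$ if necessary, $z\in\mathcal A$.

For every $a\in\Gamma$ we have $Baz\in\mathcal A$, so $\langle z_*,az\rangle\ge0$. Let $\mathcal C$ be the closed convex cone generated by $\Gamma^\top z_*$. It is nonzero and a.s. invariant under the $T_i$. Every $y\in\mathcal C$ satisfies $\langle y,az\rangle\ge0$ for all $a\in\Gamma$. If $y\in\mathcal C\cap-\mathcal C$, then $y^\top aB=0$ for all $a\in\Gamma$, so $y=0$ by (H3). Thus an invariant cone as in assertion 2 exists. Without such a cone, every element of $\mathcal E$ is real, which proves assertion 2.

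Conversely, let $\mathcal C$ be such a cone. It is invariant under $\overline\Gamma^{\top}$. By the second half of (H3), its span contains $z_*$. By the first half, its span is then $\mathbb R^d$. So we may choose the basis in Lemma 5 inside $\mathcal C$, and then $\sigma$ is carried by $\mathcal C$. By (11), the odd function

$$\tilde H(x)=\int|\langle x,y\rangle|^\alpha\operatorname{sgn}\langle x,y\rangle\,\sigma(dy)$$

belongs to $\mathcal H$.

Since $B^\top\mathcal C\subset\mathcal C$ and $\mathcal C$ contains no line, $\langle z,\cdot\rangle$ does not change sign on $\mathcal C$. Hence $|\tilde H(z)|=H(z)>0$. Every $\psi\in\mathcal E$ therefore has the form $cH-\mathrm ic'\tilde H$, with $c\ge0$ and $c'\in\mathbb R$. On the line $\mathbb Rz$,

$$\psi(tz)=H(z)\,|t|^\alpha(c\mp\mathrm ic'\operatorname{sgn}t).$$

By the classical description of one-dimensional strictly stable laws [Sa, §14], this is an exponent exactly under the stated constraint on $(c,c')$. Under that constraint, $cH-\mathrm ic'\tilde H$ is a $\sigma$-integral of exponents, so it belongs to $\mathcal E$. This proves assertion 3. ∎
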